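\documentclass{amsart}
\usepackage{amssymb}
\title[A triangular substitution for labeled mobiles]{A triangular substitution turns planar maps into labeled mobiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{planar maps, mobiles, permutations, first-return maps, tridiagonalized GUE matrices}
\subjclass[2020]{05C30, 05A05, 05A19, 60B20}
\newcommand{\nn}{\langle n\rangle}
\newcommand{\Map}{{\mathrm{Map}}}
\newcommand{\GJdM}{{\mathrm{GJdM}}}
\newcommand{\trace}{{\mathrm{tr}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Ebold}{{\mathbf{E}}}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Lemma}[subsubsection]{Lemma}

\begin{document}
\begin{abstract}
A theorem of Abdesselam, Anderson and Miller expresses the number of planar maps with prescribed vertex degrees through decorated factorizations of a long cycle, which are labeled mobiles in disguise. Earlier proofs go through random matrices or through surgery on embedded graphs. We give a short self-contained proof using only permutations. Once the labels are fixed, and planarity and connectedness are set aside, the passage from maps to mobiles is a triangular substitution between two sets which visibly have the same size. One count of cycles then shows that the planar maps with a marked face go exactly to the trees.
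\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main result}

Let $\Xi_N$ be a standard $N$-by-$N$ GUE matrix and let $\lambda$ be a partition of $n$ with $\ell$ parts. Since the work of 't Hooft \cite{tHooft} and Br\'ezin-Itzykson-Parisi-Zuber \cite{BIPZ}, the limiting joint cumulant
\begin{equation}\label{equation:Limit}
\lim_{N\to\infty}N^{\ell-2-\frac n2}\,\kappa\left(\trace\,\Xi_N^{\lambda_1},\dots,\trace\,\Xi_N^{\lambda_\ell}\right)
\end{equation}
has been known to count half-edge-labeled planar maps with vertex degrees $\lambda_1,\dots,\lambda_\ell$. Abdesselam, Anderson and Miller \cite{AAM} evaluated \eqref{equation:Limit} a second time, by tridiagonalization and a cluster expansion. Their main theorem is the identity obtained by comparing the two answers. They also explained how it follows from the bijection of Bouttier-Di Francesco-Guitter \cite{BDG} between pointed planar maps and labeled mobiles.

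Our purpose is to prove the identity directly from its definitions. The argument has three steps.
\begin{enumerate}
\item[(I)] We fix the labels, here called heights, before choosing the map. A gluing of the half-edges then matches up-steps with down-steps at each level, whereas a mobile permutes the up-steps at each level. With $m$ up-steps there are $m!$ choices in either case.
\item[(II)] We convert gluings into permutations by a first-return map. The conversion is triangular with respect to height, hence bijective. It respects connectedness, and it turns every face other than a local minimum into a cycle. (See Proposition \ref{Proposition:Triangular}.)
\item[(III)] We count cycles. The Euler characteristic is at most $2$, the number of local minima is at least $1$, and the outcome is a tree exactly when both bounds are attained. (See formula \eqref{equation:Balance}.)
\end{enumerate}
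The proof occupies \S\ref{section:Heights} and \S\ref{section:Proof}, and it quotes no result beyond elementary linear algebra. In \S\ref{section:Tridiagonal}, which the proof does not use, we recover the tridiagonal model from the same substitution.

\subsection{Notation}
Put $\nn=\{1,\dots,n\}$ and let $S_n$ be its permutation group. Permutations are composed from right to left. The number of orbits of a permutation $\pi$, fixed points included, is $\ell(\pi)$. A {\em matching} is an involution without fixed points. A pair of permutations is {\em transitive} if the group it generates is so.

If $\phi$ permutes a finite set containing $D$, the {\em first-return permutation} $\phi_D$ of $D$ sends $i$ to the first of $\phi(i),\phi^2(i),\dots$ lying in $D$. Its orbits are the nonempty intersections of $D$ with the orbits of $\phi$.

\subsection{Statement of the main result}
Fix $\theta\in S_n$. The following two sets are those of \cite{AAM}.

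\subsubsection{The set $\Map_n(\theta)$}
This consists of the matchings $\iota\in S_n$ such that $(\theta,\iota)$ is transitive and the {\em Euler characteristic}
$$\chi(\iota)=\ell(\theta)-\frac n2+\ell(\theta\iota)$$
equals $2$. For any matching $\iota$, we call the orbits of $\theta\iota$ its {\em faces}. Each member of $\Map_n(\theta)$ has $\frac n2-\ell(\theta)+2$ faces.

\subsubsection{The set $\GJdM_n(\theta)$}
This consists of the pairs $(\sigma,g)$, with $\sigma\in S_n$ and $g:\nn\to\{0,\pm1\}$, subject to the following conditions:
\begin{eqnarray}
\label{equation:G1}&&\ell(\theta)+\ell(\sigma)=n+1\;\mbox{ and }\;\ell(\theta\sigma)=1.\\
\label{equation:G2}&&\mbox{$g$ sums to $0$ on each $\theta$-orbit.}\\
\label{equation:G3}&&\mbox{$g\circ\sigma=g$, and $\sigma$ is the identity on $\{g=-1\}$ and a matching on $\{g=0\}$.}
\end{eqnarray}

\begin{Theorem}[\cite{AAM}]\label{Theorem:Main}
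For every $n\geq 1$ and $\theta\in S_n$,
\begin{equation}\label{equation:Main}
|\GJdM_n(\theta)|=\left(\frac n2-\ell(\theta)+2\right)|\Map_n(\theta)|.
\end{equation}
\end{Theorem}
\noindent When the factor in parentheses is positive, dividing by it gives the form stated in \cite{AAM}.

\subsection{Notes and references}

\subsubsection{Analytic proofs}
The proof in \cite{AAM} rests on the genus expansion of GUE cumulants, the tridiagonal model \cite{Trotter}, \cite{DE}, and the Brydges-Kennedy-Abdesselam-Rivasseau formula. Buc-d'Alch\'e \cite{Buc} removed the last ingredient by writing Gamma moments as sums over permutations, and extended the calculation to all orders and all $\beta$-ensembles. As a route to \eqref{equation:Main}, that calculation still requires the first two ingredients and a large-$N$ expansion.

\subsubsection{Bijective proofs}
The encoding of maps by trees carrying distance labels is due to Cori-Vauquelin \cite{CV}, who worked with permutations, and to Schaeffer \cite{Schaeffer}. Arbitrary degrees are treated in \cite{BDG}. There one shows by a Jordan curve argument that a local rule produces a tree, builds a map from a tree by drawing noncrossing chords to successors, and checks by two further planar arguments that the constructions are mutually inverse. To reach \eqref{equation:Main} one must also translate between embedded graphs and permutations. For higher genus see \cite{Chapuy}, and for an approach through orientations see \cite{BC}, \cite{BF}. Labelings with several local minima are treated by Miermont \cite{Miermont}, Ambj\o rn-Budd \cite{AB} and Bouttier-Fusy-Guitter \cite{BFG}. The bijection of \cite{BFG} is recalled in \cite[\S3]{Buc}, where the objects involved are described by Motzkin paths and permutations.

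\subsubsection{What is borrowed and what is new}
Up to duality and orientation conventions, our substitution is the local rule of \cite{BDG}, applied as in \cite{BFG} to labelings which need not be distances. The set $\Sigma(h)$ below appears, with up and down exchanged, in \cite[Definition 2.8]{Buc}. The two lemmas of \S\ref{section:Proof} are known, and we credit and prove them there. Our contribution is the proof of bijectivity. On the set of {\em all} gluings compatible with given heights the rule is triangular, and preservation of connectedness is a formal consequence. This replaces the Jordan curve argument, the successor construction and both verifications of inverseness. Odd degrees need no separate treatment.

\section{Height functions and the triangular substitution}\label{section:Heights}
In this section $\theta$ is a permutation of an arbitrary finite set $E$.

\subsection{Two sets of the same size}

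\subsubsection{Height functions}
A {\em height function} is a function $h:E\to\ZZ$ with $|h\circ\theta-h|\leq1$. We regard $i\in E$ as a step from height $h(i)$ to height $h(\theta(i))$, and put
$$U_k=\{\mbox{steps }k-1\to k\},\quad D_k=\{\mbox{steps }k\to k-1\},\quad Z_k=\{\mbox{steps }k\to k\}.$$
Let $U$, $D$, $Z$ be the respective unions over $k\in\ZZ$. We have
\begin{equation}\label{equation:Levels}
\{h=k\}=D_k\cup Z_k\cup U_{k+1}\quad\mbox{and}\quad|U_k|=|D_k|,
\end{equation}
the latter because $\theta$ moves as many points into $\{h\geq k\}$ as out of it.

\subsubsection{The set $I(h)$}
Let $I(h)$ be the set of matchings $\iota$ of $E$ which, for every $k$, exchange $U_k$ with $D_k$ and preserve $Z_k$. In other words $\iota$ reverses every step:
\begin{equation}\label{equation:Reverse}
h\circ\iota=h\circ\theta\quad\mbox{and}\quad h\circ\theta\iota=h.
\end{equation}
Since $\iota^2=1$, these two equations are equivalent. The second says that $h$ is constant on each face of $\iota$. A face disjoint from $D$ is called a {\em sink}, and $s(\iota,h)$ denotes the number of sinks. Every face of least height is a sink.

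\subsubsection{The set $\Sigma(h)$}
Let $\Sigma(h)$ be the set of permutations of $E$ which preserve every $U_k$, restrict to a matching on every $Z_k$, and fix $D$ pointwise.

A member of either set is specified by choosing, for each $k$, a matching of $Z_k$ and one of $|U_k|!$ bijections. Therefore
\begin{equation}\label{equation:SameSize}
|I(h)|=|\Sigma(h)|.
\end{equation}

\subsection{The substitution}
Given $\iota\in I(h)$, put $\phi=\theta\iota$ and define
\begin{equation}\label{equation:Substitution}
\sigma=\begin{cases}\iota\,\phi_D\,\iota&\mbox{on $U$,}\\ \iota&\mbox{on $Z$,}\\ \mbox{identity}&\mbox{on $D$.}\end{cases}
\end{equation}
As $\phi$ preserves $h$, the permutation $\phi_D$ preserves each $D_k$, and so $\sigma\in\Sigma(h)$.

\begin{Proposition}\label{Proposition:Triangular}
For every height function $h$ the following hold.
\begin{enumerate}
\item[(i)] The substitution $\iota\mapsto\sigma$ is a bijection $I(h)\to\Sigma(h)$.
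\item[(ii)] The pair $(\theta,\iota)$ is transitive if and only if $(\theta,\sigma)$ is.
\item[(iii)] The $\sigma$-orbits in $U_k$ correspond bijectively to the faces of height $k$ which are not sinks, and
$$\ell(\sigma)=\frac{|E|}2+\ell(\theta\iota)-s(\iota,h).$$
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) By \eqref{equation:SameSize} it suffices to recover $\iota$ from $\sigma$. On $Z$ the two agree. We recover $\iota$ on $U_k\cup D_k$ by descending induction on $k$, these sets being empty for large $k$. Suppose $\iota$ is known on $U_{k+1}$. By \eqref{equation:Levels}, $\phi$ is then known at all points of height $k$ outside $D_k$. The bijection $\beta=\phi_D\,\iota:U_k\to D_k$ sends $u$ to the first term of the sequence
$$\theta(u),\;\phi(\theta(u)),\;\phi^2(\theta(u)),\;\dots$$
which lies in $D$. All terms have height $k$, so computing $\beta(u)$ uses only known values of $\phi$. Thus $\beta$ is known. Since $\sigma=\iota\beta$ on $U_k$, we obtain $\iota=\sigma\beta^{-1}$ on $D_k$, and its inverse on $U_k$.

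(ii) Let $A\subset E$ be $\theta$-stable. We show that $A$ is $\iota$-stable if and only if it is $\sigma$-stable. If $A$ is $\iota$-stable, then \eqref{equation:Substitution} operates separately on $A$ and on $E\setminus A$, so $A$ is $\sigma$-stable. If $A$ is $\sigma$-stable, then (i), applied separately to $A$ and to $E\setminus A$, yields a preimage of $\sigma$ which preserves $A$. By injectivity this preimage is $\iota$.

(iii) On $U_k$ the permutation $\sigma$ is conjugate to the restriction of $\phi_D$ to $D_k$, whose orbits correspond to the faces of height $k$ meeting $D$. Hence $\sigma$ has $\ell(\theta\iota)-s(\iota,h)$ orbits in $U$. It has $|D|+|Z|/2=|E|/2$ other orbits.
\end{proof}

\section{Proof of Theorem \ref{Theorem:Main}}\label{section:Proof}
From now on $E=\nn$. A function $h$ on $\nn$ is {\em normalized} if $h(1)=0$. We attach normalized height functions to the objects on both sides of \eqref{equation:Main} and then apply the substitution.

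\subsection{A dimension count}
The inequality below is the classical nonnegativity of the genus (see \cite{Ree}), proved here in the manner of Scott \cite{Scott}. The same count supplies the antiderivatives which \cite{AAM} constructs with a spanning tree.

\begin{Lemma}\label{Lemma:Dimension}
Let $(\theta,\sigma)$ be any transitive pair in $S_n$.
\begin{enumerate}
\item[(i)] We have $\ell(\theta)+\ell(\sigma)+\ell(\theta\sigma)\leq n+2$.
\item[(ii)] If $\ell(\theta)+\ell(\sigma)=n+1$, then every $g:\nn\to\ZZ$ satisfying \eqref{equation:G2} equals $h\circ\theta-h$ for a unique normalized $h:\nn\to\ZZ$ with $h\circ\sigma=h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\pi\in S_n$ let $V_\pi\subset\RR^n$ be the space of $\pi$-invariant functions. It has dimension $\ell(\pi)$, and $V_\pi^\perp$ consists of the functions summing to $0$ on each $\pi$-orbit. On $W=\{h\in V_\sigma\mid h(1)=0\}$ consider the linear map
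$$\partial h=h\circ\theta-h=h\circ\sigma\theta-h.$$
The two expressions show that $\partial W\subset(V_\theta+V_{\sigma\theta})^\perp$. By transitivity, $\partial$ is injective and $V_\theta\cap V_{\sigma\theta}$ consists of the constants. Hence
$$\ell(\sigma)-1\leq n-(\ell(\theta)+\ell(\sigma\theta)-1).$$
This is (i), as $\sigma\theta$ and $\theta\sigma$ are conjugate. In case (ii) we have $\dim W=\dim V_\theta^\perp$, so $g=\partial h$ for a unique $h\in W$. Modulo $\ZZ$, this $h$ is invariant under $\theta$ and $\sigma$, hence constant, hence zero.
\end{proof}

\subsection{Height functions with one sink}\label{subsection:Dual}
The {\em dual graph} of a matching $\iota$ has the faces as vertices, the face containing $i$ being joined to the face containing $\iota(i)$ for each $i$. Let $d$ be its graph distance. By \eqref{equation:Reverse}, the height functions $h$ with $\iota\in I(h)$ are exactly the integer-valued functions on faces which change by at most $1$ along each edge. A sink is a face with no lower neighbor. The next observation is standard; compare \cite[\S2.4]{BFG}.

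\begin{Lemma}\label{Lemma:Distance}
Let $\iota$ be a matching with $(\theta,\iota)$ transitive, and let $F_0$ be a face. There is exactly one normalized height function $h$ such that $\iota\in I(h)$ and $F_0$ is the only sink.
\end{Lemma}

\begin{proof}
The dual graph is connected by transitivity, and $d(\cdot,F_0)$ is a height function whose only sink is $F_0$. Conversely, let $h$ have $F_0$ as its only sink. Passing repeatedly to a lower neighbor leads from any face $F$ to $F_0$ in $h(F)-h(F_0)$ moves. No path is shorter, since each move changes $h$ by at most $1$. Thus $h=d(\cdot,F_0)+h(F_0)$, and normalization fixes the constant.
\end{proof}

\subsection{End of the proof}
Consider the following sets, in which $h$ ranges over normalized height functions:
\begin{align*}
\mathcal X&=\{(\iota,h)\mid \iota\in I(h),\ (\theta,\iota)\mbox{ transitive},\ \chi(\iota)=2,\ s(\iota,h)=1\},\\
\mathcal Y&=\{(\sigma,h)\mid \sigma\in\Sigma(h),\ (\theta,\sigma)\mbox{ transitive},\ \ell(\theta)+\ell(\sigma)=n+1\}.
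\end{align*}

By Lemma \ref{Lemma:Distance}, $\mathcal X$ has one element for each face of each member of $\Map_n(\theta)$. So $|\mathcal X|$ is the right side of \eqref{equation:Main}.

The last two conditions defining $\mathcal Y$ imply \eqref{equation:G1} by Lemma \ref{Lemma:Dimension}(i), and they follow from \eqref{equation:G1} because $\ell(\theta\sigma)=1$ forces transitivity. For $g=h\circ\theta-h$, condition \eqref{equation:G2} is automatic, and $\sigma\in\Sigma(h)$ means precisely that $h\circ\sigma=h$ and \eqref{equation:G3} holds. By Lemma \ref{Lemma:Dimension}(ii), the map $(\sigma,h)\mapsto(\sigma,g)$ is therefore a bijection $\mathcal Y\to\GJdM_n(\theta)$. So $|\mathcal Y|$ is the left side of \eqref{equation:Main}.

Finally, fix $h$. By Proposition \ref{Proposition:Triangular}, the $\iota\in I(h)$ with $(\theta,\iota)$ transitive correspond bijectively to the $\sigma\in\Sigma(h)$ with $(\theta,\sigma)$ transitive, and
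\begin{equation}\label{equation:Balance}
\ell(\theta)+\ell(\sigma)-n=\chi(\iota)-s(\iota,h).
\end{equation}
Here $s(\iota,h)\geq1$, while $\chi(\iota)\leq2$ by Lemma \ref{Lemma:Dimension}(i) applied to $(\theta,\iota)$. So the left side of \eqref{equation:Balance} equals $1$ if and only if $\chi(\iota)=2$ and $s(\iota,h)=1$. Hence $|\mathcal X|=|\mathcal Y|$, which proves Theorem \ref{Theorem:Main}. \qed

\section{Recovery of the tridiagonal model}\label{section:Tridiagonal}
The input to \cite{AAM} and \cite{Buc} is that tridiagonalization preserves the joint moments of traces. We show that this fact, for every $N$ and in every genus, is also a consequence of Proposition \ref{Proposition:Triangular}.

\subsection{An exact moment formula}
Let $T_N$ be the $N$-by-$N$ tridiagonal matrix with
$$T_N(k,k)=\xi_k,\qquad T_N(k-1,k)=\eta_k,\qquad T_N(k,k-1)=1.$$
Here the entries are independent, $\xi_k$ is standard normal, and $\eta_k$ has the Gamma law of shape $N+1-k$ and scale $1$. This is the matrix of \cite{AAM} reflected in its antidiagonal.

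\begin{Proposition}
If the orbits of $\theta\in S_n$ have sizes $\lambda_1,\dots,\lambda_\ell$, then
\begin{equation}\label{equation:Moments}
\Ebold\prod_{j=1}^\ell\trace\,T_N^{\lambda_j}=\sum_{\text{\rm matchings }\iota\in S_n}N^{\ell(\theta\iota)}.
\end{equation}
\end{Proposition}
\noindent The right side is the Wick expansion of the corresponding moment of $\Xi_N$. The first step of the proof follows \cite{Buc}, and the last is a form of the delayed distances of \cite{Miermont}.

\begin{proof}
Expanding the traces gives the sum of $\prod_k\Ebold\xi_k^{|Z_k|}\prod_k\Ebold\eta_k^{|U_k|}$ over height functions $h:\nn\to\langle N\rangle$. The $m$th moment of a standard normal variable counts the matchings of $m$ points. That of a Gamma variable of shape $a$ is $a(a+1)\cdots(a+m-1)=\sum_{\pi\in S_m}a^{\ell(\pi)}$. By Proposition \ref{Proposition:Triangular}(i) and (iii), the left side of \eqref{equation:Moments} is thus
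$$\sum_h\sum_{\sigma\in\Sigma(h)}\prod_k(N+1-k)^{\ell(\sigma|_{U_k})}
=\sum_\iota\;\sum_{h:\,\iota\in I(h)}\;\prod_{F\text{ not a sink}}(N+1-h(F)).$$
Fix $\iota$. The last product counts the functions $c$ from faces to $\langle N\rangle$ such that $c\geq h$, with equality at the sinks. It remains to see that each of the $N^{\ell(\theta\iota)}$ functions $c$ arises from exactly one $h$, namely
$$h_c(F)=\min_{F'}\left(c(F')+d(F,F')\right),$$
where $d=\infty$ between different components of the dual graph.

Clearly $1\leq h_c\leq c$, and $h_c$ changes by at most $1$ along edges. If $h_c(F)<c(F)$, the minimum is attained at some $F'\neq F$. The first move on a shortest path from $F$ to $F'$ then lowers $h_c$, so $F$ is not a sink. Hence $c$ arises from $h_c$. Conversely, if $c$ arises from $h$, then
$$h(F)\leq h(F')+d(F,F')\leq c(F')+d(F,F')$$
for all $F'$, with equality throughout when $F'$ is a sink reached from $F$ by passing repeatedly to a lower neighbor. Hence $h=h_c$.
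\end{proof}

\end{document}
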